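# Edges as letters: a short proof that minimising deterministic Büchi and parity automata is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put a token on a graph and read a sequence of edges. The token crosses an edge when it stands at one of its ends, and otherwise stays where it is. For a connected graph on $n$ vertices with minimum degree at least 2, the smallest deterministic Büchi or parity automaton for "the token moves infinitely often" has exactly $2n-\alpha$ states, where $\alpha$ is the independence number. The proof takes three paragraphs and gives Schewe's NP-completeness theorem with no auxiliary letters or states. Two supplements treat a two-letter alphabet and transition-based acceptance.

## 1. The theorem and earlier proofs

A *deterministic parity automaton* (DPA) has a finite alphabet, a finite set of states, an initial state, a total transition function, and a *priority* in $\mathbb N$ for each state. It accepts an infinite word if the highest priority seen infinitely often on its run is even. It is a *Büchi* automaton (DBA) if its priorities lie in $\{1,2\}$, and a *co-Büchi* automaton (DCA) if they lie in $\{2,3\}$.

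**Theorem 1** (Schewe [7]). *For each of the classes DBA, DCA and DPA, the following problem is NP-complete. Given an automaton in the class and a number $k$, is there an equivalent automaton in the class with at most $k$ states?*

**Earlier proofs.** Schewe reduces from vertex cover. His letters are the vertices of a graph and a stop symbol. His language is the union of two families of words. The first encodes infinite walks. The second uses the stop symbol to query the current vertex, which forces every automaton to remember it. A six-part lemma about two kinds of states gives the lower bound $2n+\tau$, where $\tau=n-\alpha$ is the vertex cover number. This is the simplest complete proof I know. His extension to good-for-games automata [8] keeps the same construction.

Casares [3, Proposition 3] presents the reduction without the queries and obtains the count $n+\tau$, but for a different problem. There the small automaton must admit a locally bijective morphism to the given one, so it remembers the vertex by assumption. Without that assumption the count can fail. On the complete graph his language is "not eventually constant". This has a DBA with $n+1$ states (wait for a letter other than 1, then for one other than 2, and so on), whereas $n+\tau=2n-1$.

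For priorities on transitions, NP-hardness was proved in 2025 by Abu Radi and Ehlers [1], with a proof that [3] describes as highly technical.

**What is new.** I keep Schewe's idea that the duplicated vertices form a vertex cover, but use a different language, whose letters are edges acting as transpositions. The lower bound then needs only the constant words $e^\omega$. These words force the automaton to remember the vertex, and they also supply both the rejecting and the accepting cycles. The queries, their states and the six-part lemma are no longer needed, and the argument applies directly to parity automata.

Section 2 is the entire proof of Theorem 1. Its only outside ingredient is the NP-hardness of Independent Set [5]: given a simple graph $G$ and a number $t$, is $\alpha(G)\ge t$?

The two supplements are not needed for Theorem 1. Supplement A strengthens it to a two-letter alphabet, for which I know no earlier reference. Supplement B gives a short proof of the theorem of [1] on deterministic automata.

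## 2. Proof of Theorem 1

Let $G=(V,E)$ be a simple graph with at least one vertex. Adding a vertex adjacent to all others does not change $\alpha(G)$. After doing this twice, $G$ is connected and has minimum degree at least 2. In particular,

$$\text{for all } u\ne v,\ \text{some edge contains } u \text{ but not } v. \tag{1}$$

Put $n=|V|$. A token starts at a fixed vertex $v_0$ and reads a word over the alphabet $E$. On the letter $e$, it crosses $e$ if it stands at an end of $e$, and otherwise it stays. Let

$$L=\{w\in E^\omega : \text{the token moves infinitely often}\}.$$

If a finite word $x$ takes the token to $v$, then for every edge $e$,

$$x\,e^\omega\in L \iff v\in e. \tag{2}$$

**Proposition 2.**

(a) *For every independent set $I$, some DBA $A_I$ with $2n-|I|$ states recognises $L$.*

(b) *Every DPA that recognises $L$ has at least $2n-\alpha(G)$ states.*

*Proof.* (a) Take a state $(v,1)$ for each $v\in V$ and a state $(v,2)$ for each $v\notin I$, and start in $(v_0,1)$. The first component follows the token. The second is the priority, and it is 2 exactly when the token has just moved to a vertex outside $I$. Two consecutive moves end at adjacent vertices, so at least one of them ends outside $I$. Hence priority 2 occurs infinitely often exactly when the token moves infinitely often.

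(b) Let $Q_v$ be the set of states reached by words that take the token to $v$. These sets are nonempty because $G$ is connected. They are pairwise disjoint by (1) and (2). Let $I$ be the set of vertices $v$ for which $Q_v$ is a singleton $\{q_v\}$. There are at least $2n-|I|$ states, so it suffices to show that $I$ is independent.

For $v\in I$, take an edge that misses $v$, which exists by (1). It labels a self-loop at $q_v$, so $q_v$ has odd priority by (2). If an edge $e$ joined $u,v\in I$, the run on $e^\omega$ from $q_u$ would alternate between $q_u$ and $q_v$. It would see only odd priorities, contradicting (2). ∎

**Hardness.** The DBA $A_\varnothing$ can be built in polynomial time. By Proposition 2, the following are equivalent:

- $\alpha(G)\ge t$;
- $A_\varnothing$ has an equivalent DBA with at most $2n-t$ states;
- $A_\varnothing$ has an equivalent DPA with at most $2n-t$ states.

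This proves hardness for DBAs and DPAs. Adding 1 to all priorities is a size-preserving bijection from DBAs to DCAs that complements the language, so hardness follows for DCAs.

**Membership in NP** is standard. If the input $A$ has at most $k$ states, answer yes. Otherwise guess an automaton $B$ of the class with at most $k$ states. Priorities up to $2k+1$ suffice, since only their order and parity matter.

The automata are inequivalent exactly when the reachable part of $A\times B$ has a closed walk whose highest $A$-priority $i$ and highest $B$-priority $j$ differ in parity. To test a pair $(i,j)$, delete from this reachable part the states of $A$-priority above $i$ or $B$-priority above $j$. Then look for a strongly connected component containing a transition, a state of $A$-priority $i$ and a state of $B$-priority $j$. This takes polynomial time, and Theorem 1 is proved. ∎

*Convention on sinks.* Schewe allows an accepting and a rejecting sink that are not counted as states. Proposition 2 holds unchanged under this convention. By (2), each state in $Q_v$ accepts some word and rejects another, so it is not a sink.

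## Supplement A. Two letters suffice

**Theorem 3.** *Theorem 1 holds over the fixed alphabet $\{a,b\}$.*

*Proof.* Add a third universal vertex to $G$. Then $G$ contains $K_4$, so every vertex is missed by at least two edges. Write $E=\{e_s : s\in\mathbb Z_m\}$, and write $v\cdot e$ for the position of a token that reads $e$ at $v$.

Let the token read each block $a^sb$ as the edge $e_{s \bmod m}$. Let $L'\subseteq\{a,b\}^\omega$ consist of the words on which it moves infinitely often. The *configuration* of a finite word is $(v,i)$, where $v$ is the token's position and $i$ is the number of trailing $a$'s modulo $m$. All $nm$ configurations occur.

For an independent set $I$, take the configurations as states of priority 1. For each $v\notin I$, add a copy of $(v,0)$ of priority 2, entered when the token has just moved to $v$. As before, this DBA recognises $L'$. It has $nm+n-|I|$ states.

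Now take any DPA for $L'$. We first show that a state determines the configuration. Suppose words with configurations $(u,i)$ and $(v,i+d)$ reach the same state. Append the same block to both. By (1) and (2), with $e_s^\omega$ written as $(a^sb)^\omega$, the two tokens must then be at the same vertex. Thus

$$u\cdot e_s=v\cdot e_{s+d}\qquad\text{for all } s\in\mathbb Z_m.$$

The left side equals $u$ for at least two values of $s$. If $v\neq u$, the right side equals $u$ for at most one. So $u=v$. Choosing $e_s\ni u$ now gives $e_{s+d}=e_s$, so $d=0$.

The sets $Q_v$, defined as before, are therefore disjoint and have at least $m$ states each. Let $I=\{v:|Q_v|=m\}$. For $v\in I$, the set $Q_v$ is a single $a$-cycle. Its highest priority is odd, because $a^\omega$ never moves the token.

Suppose $e_s$ joins $u,v\in I$. From configuration $(u,0)$, the run on $(a^{m+s}b)^\omega$ visits exactly the states of $Q_u\cup Q_v$ infinitely often. So it rejects, although the token moves infinitely often. Hence $I$ is independent, and the DPA has at least $nm+n-\alpha(G)$ states. The rest is as in Section 2. ∎

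## Supplement B. Priorities on transitions

**Theorem 4** (Abu Radi and Ehlers [1]). *Theorem 1 also holds when priorities are placed on transitions.*

This needs a different reduction. Its language is in the style of the surviving-path languages of Kuperberg and Skrzypczak [6]. The splicing of closed walks is a standard argument; see, for example, [2].

*Proof.* Membership in NP and Büchi/co-Büchi duality work as in Section 2, with transitions in place of states.

We reduce from Cyclic Ordering, which is NP-complete by Galil and Megiddo [4]. An instance is a set $T$ of triples of distinct elements of $V=\{1,\dots,n\}$, with $n\ge 3$. A *solution* is an $n$-cycle $\sigma$ on $V$ such that, for each $(a,b,c)\in T$, iterating $\sigma$ from $a$ reaches $b$ before $c$. Rotating a triple does not change this condition, so assume $a<b$ in every triple.

The letters are partial maps on $V$:

- $x_i$, for $i\in V$, is undefined at $i$ and fixes every other point;
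- $t=(a,b,c)\in T$ sends $a$ to $b$, fixes $c$, and is undefined elsewhere;
- the *reset* $r_i$, for $i\in V$, sends every point to $i$.

A token follows these maps and dies where they are undefined. Let $K$ be the set of infinite words with a suffix on which some token survives forever. Membership in $K$ is unaffected by finite prefixes. Without resets, a token's position never decreases. So every word of $K$ is of at least one of two types:

1. some token survives a suffix that contains a reset;
2. for some $c$, almost all letters are non-resets that fix $c$.

In a co-Büchi automaton, call the transitions of priority 3 *marked*.

**A DCA for $K$ with $2n$ states.** Take states $i$ and $\bar i$ for $i\in V$, with any initial state. The unmarked transitions are:

- $i\to\ell(i)$ on each letter $\ell$ defined at $i$;
- $\bar i\to\bar i$ on each non-reset that fixes $i$;
- $\bar i\to j$ on $r_j$.

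All other transitions are marked. They lead from $i$ to $\bar 1$, and from $\bar i$ to $\overline{i+1}$, cyclically.

An unmarked tail of a run describes a surviving token, so every accepted word is in $K$. On a word of type 1, the automaton joins the token at the reset and follows it unmarked forever. On a word of type 2, infinitely many marked transitions would bring it to $\bar c$ during the final suffix, after which no transition is marked. So both types are accepted.

This automaton and the bound $n$ are the output of the reduction.

**A solution gives a DCA with $n$ states.** Keep the unbarred states and their unmarked transitions. Add marked transitions $i\to\sigma(i)$ on $x_i$, and $i\to c$ on $(a,b,c)$ for $i\notin\{a,c\}$.

Only type 2 needs a new argument. Eventually every letter is some $x_i$ with $i\neq c$, or a triple ending in $c$. From then on, the distance along $\sigma$ from the current state to $c$ never increases, because $b$ lies on the way from $a$ to $c$. It decreases at every marked transition, so there are only finitely many of these.

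**A DPA with at most $n$ states gives a solution.** Assume all states are reachable. Call a closed walk *good* if its highest priority is even. Equivalently, its label $y$ satisfies $y^\omega\in K$. Splicing two good closed walks at a common state gives a good closed walk.

Let $s_i$ be the concatenation of all $x_j$ with $j\ne i$. Exactly the token at $i$ survives $s_i$. Reading $s_i^{\,n}$ from any state leads onto a closed walk labelled by a power of $s_i$, and every such walk is good. Walks of this kind for different $i$ share no state, since their splice would kill every token.

There are $n$ values of $i$ and at most $n$ states. So the states can be named $q_1,\dots,q_n$ in such a way that every walk of this kind for $i$ visits only $q_i$. Consequently:

- $x_j$ loops at $q_i$ for $j\ne i$;
- $s_i$ labels a good closed walk at $q_i$;
- $s_i^{\,n}$ leads every state to $q_i$.

Define $\sigma$ by letting $x_i$ lead from $q_i$ to $q_{\sigma(i)}$. By the first and third facts, iterating $\sigma$ leads from every point to every other. So $\sigma$ is an $n$-cycle.

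Fix $t=(a,b,c)\in T$, and let $t$ lead from $q_a$ to $q_d$. The word $t\,r_a\,s_a^{\,n}$ labels a closed walk at $q_a$, which is good because a token at $a$ survives and returns to $a$. Splicing in $s_d$ shows that $(t\,s_d\,r_a\,s_a^{\,n})^\omega\in K$. After a reset, a surviving token arrives at $b$ just before $s_d$, so $d=b$.

Suppose $\sigma$ violates $t$. Then iterating $\sigma$ from $b$ reaches $a$ before $c$. The word

$$y=x_b\,x_{\sigma(b)}\cdots x_{\sigma^{-1}(a)}$$

leads from $q_b$ to $q_a$ and omits $x_c$. So $ty$ labels a closed walk at $q_a$, which is good because it fixes a token at $c$. Splicing in $s_b$ gives $(t\,s_b\,y)^\omega\in K$. But the factor $s_bx_b$ kills every token, a contradiction. Hence $\sigma$ is a solution.

Thus the instance has a solution if and only if $K$ has a DCA with at most $n$ states, and also if and only if $K$ has a DPA with at most $n$ states. ∎
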